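\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T^N}
\newcommand{\E}{\mathbb E}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf u}
\newcommand{\vq}{\mathbf q}
\newcommand{\vV}{\mathbf V}
\newcommand{\vG}{\mathbf G}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\U}{\mathcal U}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\En}{\mathcal E}
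\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}

\begin{document}

\title[A short proof of Markov selection for compressible fluids]{A short proof of Markov selection for the stochastic compressible Navier--Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl and Hofmanov\'a proved that the compressible Navier--Stokes system with multiplicative noise has an almost sure Markov selection whenever $\gamma>N/2$. We give a simpler proof. Its main step is an a priori estimate, obtained with the heat semigroup, which makes the densities of solutions strongly compact. The estimate replaces the weak convergence theory behind the original proof, and it allows us to work with laws on a single Polish space. The only fact about the system that we quote is the existence of a solution on a bounded time interval.
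\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Markov property for the randomly forced \emph{compressible Navier--Stokes system}
\begin{gather}
\mathrm d\vr+\Div(\vr\vu)\dd t=0,\label{E1}\\
\mathrm d(\vr\vu)+\Div(\vr\vu\otimes\vu)\dd t+\nabla p(\vr)\dd t=\Div\mathbb S(\nabla\vu)\dd t+\sum_{k}\vG_k(\vr,\vr\vu)\dd W_k,\label{E2}\\
\mathbb S(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac2N\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,\qquad p(\vr)=a\vr^\gamma,\label{E3}
\end{gather}
on the flat torus $\T$, $N=2,3$. Here $\vr$ is the density, $\vu$ is the velocity, and the $W_k$ are independent Wiener processes. We assume throughout that $\mu>0$, $\lambda\ge0$, $a>0$ and $\gamma>N/2$.

Martingale solutions exist by \cite{BH,BFH2,Book}, but they are not known to be unique. One may still try to choose one solution for each initial state so that the chosen laws form a Markov family. The method for this goes back to Krylov \cite{Kr}; see also \cite{SV,CK}. Flandoli--Romito \cite{FR} adapted it to incompressible fluids, whose energy inequality holds only from almost every initial time, and Goldys--R\"ockner--Zhang \cite{GRZ} carried it over to Polish spaces. For \eqref{E1}--\eqref{E3} the selection is due to Breit--Feireisl--Hofmanov\'a \cite[Theorem 4.1]{BFH}. We keep their formulation, including their device of adding a time primitive of the velocity to the state.

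The difficult point is the compactness of the set of solutions. In \cite{BFH} each law is first realized on a stochastic basis by martingale representation. The Jakubowski--Skorokhod theorem is then applied in weak topologies, with Young measures among the variables, and the limit is identified by the stochastic version \cite[Section 4.5]{Book} of the Lions--Feireisl theory. In addition, the four-layer approximation scheme of \cite{Book} is revisited to obtain inequalities for all powers of the energy.

None of these steps is needed here. We test the momentum equation with the gradient of the heat flow of a truncated density, and take expectations. This removes the noise and gives one inequality, Lemma \ref{L:flux}, which controls both concentrations and oscillations of the density (Lemma \ref{L:dens}). Both lemmas concern a single solution, so no weak limit of a nonlinear term is ever formed. Compactness then follows from the classical Skorokhod theorem. The probabilistic part becomes shorter as well. The powers of the energy come from one application of It\^o's formula, and disintegration and reconstruction are the two directions of one equivalence, Lemma \ref{L:cond}.

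Several ingredients are borrowed. The effective viscous flux and the entropy $\vr\log\vr$ come from Lions \cite{Li}. Bounded truncations of the density, and the gain of the power $\gamma+1$ for their oscillations, come from Feireisl \cite{Fe}; see also \cite{FNP}. Estimating translations of the density directly, with an average over scales, is an idea of Ben Belgacem--Jabin \cite{BeJ} and Bresch--Jabin \cite{BJ}. The latter paper treats non-monotone pressures and needs larger $\gamma$. We also use a commutator of the type in \cite{CET}. What we add is a combination of these ideas that closes in a few lines for every $\gamma>N/2$. The recent deterministic results for smaller $\gamma$ in \cite{HPZ,LZ} play no role.

Section \ref{S:prob} contains the abstract selection argument and the lemma on conditioning. In Section \ref{S:NS} we formulate the martingale problem and solve it on bounded intervals. The main result, Theorem \ref{T:main}, is stated and proved in Section \ref{S:main}.

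\section{Probability framework}\label{S:prob}

\subsection{Trajectory space}
Let $X$ be a Polish space and let $\Omega=C_{\rm loc}([0,\infty);X)$, with canonical process $\xi$, canonical filtration $(\B_t)$ and shifts $\sigma_\tau\omega=\omega_{\tau+\cdot}$. A \emph{law} is an element of the Polish space ${\rm Prob}[\Omega]$. For a law $\U$ we write $\U^\tau_\omega$ for the regular conditional distribution of $\sigma_\tau\xi$ given $\B_\tau$. It starts from $\omega_\tau$ for $\U$-a.a.\ $\omega$.

Let $Y\subset X$ be a Borel set and let $(\Q_y)_{y\in Y}$ be a Borel family of laws with $\Q_y(\xi_0=y)=1$. If $\U(\xi_\tau\in Y)=1$, then $\U\otimes_\tau\Q$ denotes the law that agrees with $\U$ on $\B_\tau$ and satisfies $(\U\otimes_\tau\Q)^\tau_\omega=\Q_{\omega_\tau}$ a.s.; see \cite[Theorem 6.1.2]{SV}.

\subsection{Markov processes}
\begin{Definition}[\cite{FR}]\label{D:markov}
A Borel family $(\Q_y)_{y\in Y}$ of laws, each carried by a Borel set of $Y$-valued paths, has the \emph{almost sure Markov property} if for every $y\in Y$ and a.a.\ $\tau>0$
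\[
(\Q_y)^\tau_\omega=\Q_{\omega_\tau}\qquad\text{for $\Q_y$-a.a. }\omega.
\]
\end{Definition}

The next statement is Krylov's argument, in the almost sure form of \cite{FR,GRZ}. We include its short proof.

\begin{Theorem}\label{T:sel}
For $y\in Y$ let $\C(y)$ be a nonempty compact set of laws that start from $y$ and are carried by a Borel set of $Y$-valued paths. Assume that
\begin{enumerate}[(i)]
\item the set $\{y:\C(y)\cap\mathcal F\neq\emptyset\}$ is Borel for every closed $\mathcal F\subset{\rm Prob}[\Omega]$;
\item for every $\U\in\C(y)$, almost every $\tau$ is \emph{good}, meaning that $\U^\tau_\omega\in\C(\omega_\tau)$ for $\U$-a.a.\ $\omega$ and that $\U\otimes_\tau\Q\in\C(y)$ for every Borel selection $\Q$ of $\C$.
\end{enumerate}
Then $\C$ has a Borel selection with the almost sure Markov property.
\end{Theorem}

\begin{proof}
Take a countable measure-determining subset of $C_b(X)$. Enumerate as $(\alpha_i,f_i)$ all pairs consisting of a positive integer and a function from this subset, and put
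\[
J_i(\U)=\E^\U\int_0^\infty e^{-\alpha_it}f_i(\xi_t)\dd t .
\]
Let $\C_0=\C$, let $\C_i(y)$ be the set of maximizers of $J_i$ on $\C_{i-1}(y)$, and let $\C_\infty=\bigcap_i\C_i$. We use two standard facts about maps that have nonempty compact values and satisfy (i): the maximizers of a continuous function form a map of the same kind, and every such map has a Borel selection \cite[Theorems 18.19 and 18.13]{AB}. By compactness, $\C_\infty(y)$ meets a closed set if and only if every $\C_i(y)$ does. Hence $\C_\infty$ has a Borel selection $\Q$. By uniqueness for the Laplace transform, every member of $\C_\infty(y)$ has the same one-time marginals as $\Q_y$.

Let $\U\in\C_\infty(y)$, let $\tau$ be good for $\U$, and set $\U'=\U\otimes_\tau\Q$. Then
\[
J_i(\U')-J_i(\U)=e^{-\alpha_i\tau}\int_\Omega\big[J_i(\Q_{\omega_\tau})-J_i(\U^\tau_\omega)\big]\dd\U(\omega).
\]
Suppose that $\U'\in\C_{i-1}(y)$ and $\U^\tau_\omega\in\C_{i-1}(\omega_\tau)$ a.s., as is the case for $i=1$. Then the left side is nonpositive and the integrand is nonnegative. Both therefore vanish, which gives the same inclusions for $\C_i$. By induction,
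\begin{equation}\label{dpp}
\U^\tau_\omega\in\C_\infty(\omega_\tau)\qquad\text{for $\U$-a.a. }\omega.
\end{equation}
Consequently, along any increasing sequence of good times, $\xi$ is under $\U$ the Markov chain issued from $y$ with transition kernels $\Q_z(\xi_t\in\cdot)$. Any two members of $\C_\infty(y)$ share a dense set of good times, and paths are continuous. Thus $\C_\infty(y)=\{\Q_y\}$, and \eqref{dpp} is the assertion.
\end{proof}

\subsection{Almost sure supermartingales}\label{SS:super}
Let $\Omega_*\subset\Omega$ be a Borel set that every shift maps into itself. Let $\Theta$ be a countable family of adapted, jointly measurable processes which on $\Omega_*$ are lower semicontinuous in time and \emph{additive}:
\[
\theta_{\tau+t}=\theta_\tau+\theta_t\circ\sigma_\tau .
\]
We call a law $\U$ \emph{integrable} if $\U(\Omega_*)=1$ and each $|\theta|$, $\theta\in\Theta$, is dominated on each bounded interval by an integrable random variable. A time $s$ is \emph{regular} for such a law if
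\begin{equation}\label{reg}
\E^\U[\one_A(\theta_t-\theta_s)]\le0\qquad\text{for all }\theta\in\Theta,\ t\ge s,\ A\in\B_s .
\end{equation}
In the terminology of \cite{FR}, a process satisfying this inequality for a.a.\ $s$ is an \emph{almost sure supermartingale}.

\begin{Lemma}\label{L:cond}
Let $\U$ and $\U$-almost all $\U^\tau_\omega$ be integrable.
\begin{enumerate}[(a)]
\item For fixed $s\ge0$, the time $\tau+s$ is regular for $\U$ if and only if $s$ is regular for $\U$-almost every $\U^\tau_\omega$.
\item Almost all times after $\tau$ are regular for $\U$ if and only if, for $\U$-a.a.\ $\omega$, almost all times are regular for $\U^\tau_\omega$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By lower semicontinuity and Fatou's lemma, it suffices to check \eqref{reg} for rational $t-s$. It also suffices to let $A$ range over a semialgebra generating $\B_s$. One choice is the family of sets $\{\xi_{\cdot\wedge s}\in A'\}$, with $A'$ in a fixed countable algebra that generates the Borel sets of $\Omega$. Regularity of $s$ thus amounts to countably many inequalities, and the set of pairs $(s,\omega)$ such that $s$ is regular for $\U^\tau_\omega$ is measurable.

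For $A\in\B_\tau$ and $B\in\B_s$, additivity gives
\[
\E^\U\big[\one_{A\cap\sigma_\tau^{-1}B}\,(\theta_{\tau+t}-\theta_{\tau+s})\big]=\int_A\E^{\U^\tau_\omega}\big[\one_B(\theta_t-\theta_s)\big]\dd\U(\omega).
\]
The sets $A\cap\sigma_\tau^{-1}B$ form a semialgebra generating $\B_{\tau+s}$. This proves (a), and (b) follows by Fubini's theorem.
\end{proof}

\section{The compressible Navier--Stokes system}\label{S:NS}

\subsection{Driving force and notation}
As in \cite{BFH}, the coefficients $\vG_k=\vG_k(x,\vr,\vq)$ are of class $C^1$ and satisfy
\begin{equation}\label{G}
|\vG_k|\le g_k(\vr+|\vq|),\qquad|\nabla_{\vr,\vq}\vG_k|\le g_k,\qquad\sum_kg_k^2<\infty .
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $\langle\cdot,\cdot\rangle$ for the pairing on $\T$. Set
\[
r=\frac{2\gamma}{\gamma-1},\qquad r'=\frac{2\gamma}{\gamma+1},\qquad\kappa=1-\frac N{2\gamma},\qquad\nu=\lambda+2\mu\Big(1-\frac1N\Big)>0 .
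\]
The hypothesis $\gamma>N/2$ says that $\kappa>0$. It makes the embedding $W^{1,2}\subset L^r$ compact.

Let $H_h=e^{h\Delta}$ be convolution with the Gaussian kernel $\Gamma_h$ of $\R^N$. For $0<h\le1$ and $\alpha\ge0$ we have
\begin{equation}\label{heat}
\int_{\R^N}|\nabla^j\Gamma_h||z|^\alpha\dd z\lesssim h^{\frac{\alpha-j}2},\qquad
\|H_hf\|_\infty\lesssim h^{-\frac N2}\|f\|_1,\qquad
\|\nabla H_hf\|_r\lesssim h^{\frac\kappa2-1}\|f\|_2 .
\end{equation}
We shall also use
\begin{equation}\label{transl}
\|\vu-\vu(\cdot-z)\|_2\le|z|\,\|\nabla\vu\|_2,\qquad\|\vu-\vu(\cdot-z)\|_r\lesssim|z|^\kappa\|\nabla\vu\|_2 ,
\end{equation}
where the second bound follows from the first by the Gagliardo--Nirenberg inequality.

A \emph{renormalization} is a $C^1$ function $b$ that is constant for large arguments. We put $b^\flat(z)=b(z)-zb'(z)$. Fix a smooth concave function $\chi$ with $\chi(z)=z$ for $z\le1$ and $\chi(z)=2$ for $z\ge3$, and define
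\[
b_L(z)=L^{-1}+L\chi(z/L),\qquad L\ge2 .
\]
This renormalization is nondecreasing and $1$-Lipschitz, and for $z\ge0$
\begin{equation}\label{bL}
L^{-1}\le b_L\le3L,\qquad|b_L^\flat(z)|\le L^{-1}+2L\one_{z>L},\qquad|b_L(z)-z|\le L^{-1}+z\one_{z>L}.
\end{equation}

\subsection{Martingale solutions as laws}
From now on $X=W^{-\ell,2}(\T;\R^{2N+1})$ with $\ell>N/2$, and $\xi=(\vr,\vq,\vV)$. The energy is
\[
\En=\int_{\T}\Big[\frac{|\vq|^2}{2\vr}+\frac a{\gamma-1}\vr^\gamma\Big]\dd x .
\]
It is set to $+\infty$ unless $\vr\geq0$ and $\vq$ are functions with $\vq=0$ on $\{\vr=0\}$, and quotients by $\vr$ are zero on that set. The energy is convex and lower semicontinuous on $X$. The set of states is
\[
Y=\{(\vr,\vq,\vV)\in X:\ \En<\infty,\ \vr\not\equiv0,\ \vV\in W^{1,2}\}.
\]
Let $\Omega_*$ be the set of paths starting in $Y$ with the following properties:
\begin{itemize}
\item $\En$ is locally bounded in time, $\vV\in W^{1,2}_{\rm loc}([0,\infty);W^{1,2})$, and $\vq=\vr\vu$ a.e., where $\vu:=\partial_t\vV$;
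\item for every renormalization $b$, the equations
\begin{equation}\label{cont}
\partial_t\vr+\Div\vq=0,\qquad\partial_tb(\vr)+\Div(b(\vr)\vu)=b^\flat(\vr)\Div\vu
\end{equation}
hold when tested with any $\psi\in C^1(\T)$ and integrated over any interval $[0,\tau]$.
\end{itemize}
Along these paths $\vr$ and $\vq$ are weakly continuous in $L^\gamma$ and $L^{r'}$, respectively, the mass $m=\int\vr\dd x$ is constant, and $\xi_t\in Y$ for all $t$. The set $\Omega_*$ is stable under shifts and concatenation. We record a known fact of DiPerna--Lions type \cite{DL}.

\begin{Lemma}\label{L:cont}
In the definition of $\Omega_*$ it suffices to require \eqref{cont} in the sense of distributions on $(0,\infty)\times\T$. The same is true on a bounded time interval.
\end{Lemma}

\begin{proof}
We only have to show that $\vr\in C([0,T];L^1)$. By \eqref{cont}, $w=b_L(\vr)$ has a representative that is weakly continuous in $L^2$. Since $\nabla\Gamma_{2h}$ is odd,
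\[
\frac{\mathrm d}{\mathrm dt}\|H_hw\|_2^2=\iint\nabla\Gamma_{2h}(z)\cdot\big(\vu(x)-\vu(x-z)\big)w(x)w(x-z)\dd z\dd x+2\big\langle b_L^\flat(\vr)\Div\vu,H_{2h}w\big\rangle .
\]
By \eqref{heat} and \eqref{transl}, this is bounded by $c(L)\|\nabla\vu\|_2$, uniformly in $h$. Hence $\|w\|_2$ is continuous in time, and $w\in C([0,T];L^2)$. Finally, $b_L(\vr)\to\vr$ in $L^\infty(0,T;L^1)$ as $L\to\infty$.
\end{proof}

Countably many $b$ and countably many test functions suffice in \eqref{cont}. So $\Omega_*$ is Borel, and the same conditions on $[0,t]$ define an event in $\B_t$. The processes below are set to zero at time $t$ outside this event. For $\vphi\in C^1(\T;\R^N)$ and $n\ge1$ let
\begin{gather*}
A^{\vphi}=\int_{\T}\big[\vr\vu\otimes\vu:\nabla\vphi+p(\vr)\Div\vphi-\mathbb S(\nabla\vu):\nabla\vphi\big]\dd x,\qquad\Sigma^{\vphi}=\sum_k\langle\vG_k,\vphi\rangle^2,\\
\D=\int_{\T}\mathbb S(\nabla\vu):\nabla\vu\dd x,\qquad I=\frac12\sum_k\int_{\T}\frac{|\vG_k|^2}\vr\dd x,\qquad B^n=\En^{n-1}I+\frac{n-1}2\En^{n-2}\Sigma^{\vu},\\
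\mathscr M^{\vphi}_t=\langle\vq_t-\vq_0,\vphi\rangle-\int_0^tA^{\vphi}\dd s,\qquad
\mathscr S^n_t=\frac1n\En_t^n+\int_0^t\big(\En^{n-1}\D-B^n\big)\dd s .
\end{gather*}

\begin{Definition}[{\cite[Definition 3.7]{BFH}}]\label{D:sol}
A law $\U$ \emph{solves the martingale problem} for \eqref{E1}--\eqref{E3} if
\begin{enumerate}[(a)]
\item $\U(\Omega_*)=1$;
\item each $\mathscr M^{\vphi}$ is a square integrable $(\B_t)$-martingale with quadratic variation $\int_0^\cdot\Sigma^{\vphi}\dd s$;
\item each $\mathscr S^n$ is an almost sure $(\B_t)$-supermartingale, with $0$ as a regular time.
\end{enumerate}
\end{Definition}

Item (a) collects items (a)--(e) of the cited definition. The arXiv version of that definition prints a factor $\frac12$ in the quadratic variation. This is a misprint: the expression in (b) is the one dictated by \eqref{E2}, and the one derived in \cite[Proposition 3.8]{BFH}.

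H\"older's inequality, \eqref{G} and integration by parts give
\begin{equation}\label{elem}
\begin{gathered}
\|\vr\|_\gamma+\|\vq\|_{r'}+I\lesssim1+\En,\qquad\Sigma^{\vu}\le4I\En,\qquad0\le B^n\lesssim1+\En^n,\\
|A^{\vphi}|\lesssim\|\vphi\|_{C^1}(\En+\|\nabla\vu\|_2),\qquad\Sigma^{\vphi}\lesssim\|\vphi\|_\infty^2(1+\En)^2,\qquad\mu\|\nabla\vu\|_2^2\le\D\lesssim\|\nabla\vu\|_2^2 .
\end{gathered}
\end{equation}
The mean $\bar\vu$ of $\vu$ satisfies $m\bar\vu=\int\vq\dd x-\int\vr(\vu-\bar\vu)\dd x$. Thus the Poincar\'e--Sobolev inequality yields
\begin{equation}\label{poinc}
\|\vu\|_{W^{1,2}}\lesssim(1+m^{-1})(1+\En)(1+\|\nabla\vu\|_2).
\end{equation}

We now cast (b) and (c) in the common form \eqref{reg}. Put
\begin{gather*}
\mathscr N^{\vphi}_t=\langle\vq_t,\vphi\rangle^2-\langle\vq_0,\vphi\rangle^2-\int_0^t\big(2\langle\vq,\vphi\rangle A^{\vphi}+\Sigma^{\vphi}\big)\dd s,\\
\Lambda_{n,T}=\sup_{t\le T}\En_t^n+\int_0^T\En^{n-1}\D\dd s .
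\end{gather*}
Let $\Theta$ consist of the processes $\mathscr S^n-\mathscr S^n_0$, $\pm\mathscr M^{\vphi}$ and $\pm\mathscr N^{\vphi}$, where $\vphi$ runs over the trigonometric polynomials with rational coefficients. These processes are additive and lower semicontinuous. By \eqref{elem}, each of them is dominated on $[0,T]$ by a multiple of $1+\Lambda_{1,T}+\Lambda_{n,T}$ for some $n$. We are therefore in the setting of Section \ref{SS:super}.

\begin{Definition}
For $y\in Y$, let $\C(y)$ be the set of laws $\U$ such that $\U(\Omega_*\cap\{\xi_0=y\})=1$, all $\Lambda_{n,T}$ have finite expectation, and $0$ and almost all $s>0$ are regular. The set $\C^{T'}(y)$ is defined by the same conditions on $[0,T']$, with paths kept constant after $T'$. We put $\C^\infty=\C$.
\end{Definition}

\begin{Proposition}\label{P:mom}
Every $\U\in\C(y)$ solves the martingale problem. Moreover, if $\U\in\C^{T'}(y)$ and $T+1\le T'\le\infty$, then
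\begin{equation}\label{mom}
\E^\U\Lambda_{n,T}\le c(n,T)\,(1+\En(y))^n .
\end{equation}
\end{Proposition}

\begin{proof}
The processes $\mathscr M^{\vphi}$ and $\mathscr N^{\vphi}$ are continuous, and they satisfy \eqref{reg} with equality for a dense set of times $s$. By dominated convergence they are martingales, and this extends to all $\vphi\in C^1$. By \eqref{elem}, $\mathscr M^{\vphi}$ is square integrable. It\^o's formula gives
\[
\mathscr N^{\vphi}-2\int_0^\cdot\langle\vq,\vphi\rangle\dd\mathscr M^{\vphi}=[\mathscr M^{\vphi}]-\int_0^\cdot\Sigma^{\vphi}\dd s .
\]
This is a continuous local martingale of finite variation, so it vanishes. The first claim follows.

Write $M=1+\En(y)$. Regularity of $0$, \eqref{elem} and Gronwall's lemma show that
\[
\E^\U\Big[\En_t^n+\int_0^t(\En^{n-1}\D+B^n)\dd s\Big]\le c(n,T)M^n\qquad\text{for }t\le T+1 .
\]
Apply Doob's maximal inequality to $\mathscr S^n\ge-\int_0^{T+1}B^n\dd s$ along a countable dense set of regular times that contains $0$. As $\En$ is lower semicontinuous, we obtain
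\[
\U\Big(\sup_{t\le T}\En_t>R\Big)\le c(n,T)(M/R)^n\qquad\text{for all }R>0 .
\]
Integrating this bound, with $n+1$ in place of $n$, over $R>M$ completes the proof of \eqref{mom}.
\end{proof}

\subsection{Dissipative martingale solutions}
The following existence theorem is the one result on \eqref{E1}--\eqref{E3} that we take from the literature. It is also the starting point of \cite{BFH}, in both dimensions.

\begin{Theorem}[{\cite[Theorem 4.0.2]{Book}}]\label{T:ex}
Let $T>0$ and $(\vr_0,\vq_0,\vV_0)\in Y$. There exist a stochastic basis with a complete right-continuous filtration, independent Wiener processes $W_k$ on it, and adapted $\vr\ge0$, $\vu$ with the following properties, almost surely.
\begin{itemize}
\item $\vr$ and $\vq=\vr\vu$ are weakly continuous on $[0,T]$ in $L^\gamma$ and $L^{r'}$, respectively, and start from $\vr_0$ and $\vq_0$. Moreover, $\vu\in L^2(0,T;W^{1,2})$ and $\En\in L^\infty(0,T)$.
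\item Equations \eqref{cont} and \eqref{E2} hold in the weak sense.
\item With $\mathfrak m=\sum_k\int_0^\cdot\langle\vG_k,\vu\rangle\dd W_k$, every nonnegative $\phi\in C_c^\infty([0,T))$ satisfies
\begin{equation}\label{en}
-\int_0^T\phi'\,\En\dd t+\int_0^T\phi\,\D\dd t\le\phi(0)\En_0+\int_0^T\phi\,I\dd t+\int_0^T\phi\dd\mathfrak m .
\end{equation}
\end{itemize}
\end{Theorem}

Adaptedness of $\vu$ means that $\int_0^\cdot\vu\dd s$ is adapted. The theorem controls only the first power of the energy. The other powers follow by passing to a c\`adl\`ag version of the energy, as is done for instance in \cite{BFH3}.

\begin{Proposition}\label{P:ex}
The set $\C^T(y)$ is nonempty for all $y\in Y$ and $T<\infty$.
\end{Proposition}

\begin{proof}
Take a solution from Theorem \ref{T:ex} on $[0,T+1]$ and put $\vV=\vV_0+\int_0^\cdot\vu\dd s$. By Lemma \ref{L:cont}, its paths satisfy the conditions defining $\Omega_*$ on $[0,T]$. Inequality \eqref{en} says that $\En$ coincides for a.a.\ $t$ with
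\[
e_t=\En_0+\int_0^t(I-\D)\dd s+\mathfrak m_t-\zeta_t,
\]
where $\zeta\ge0$ is nondecreasing and right-continuous. The process $\zeta$ is adapted, being the limit of forward time averages of an adapted process. Clearly $e_0\le\En_0$, and lower semicontinuity gives $\En_t\le e_t$ for every $t$. In It\^o's formula for $e^n$, the continuous part of $\zeta$ and the jumps contribute nonpositive terms. Hence, for all $s\le t$,
\begin{equation}\label{ito}
\frac1n(e_t^n-e_s^n)+\int_s^t(\En^{n-1}\D-B^n)\dd t'\le\int_s^t\En^{n-1}\dd\mathfrak m .
\end{equation}

Since $e$ has no upward jumps, it is bounded up to the first time it exceeds a given level. Stopping at that time and using \eqref{elem}, Gronwall's lemma and Fatou's lemma, we find that $\sup_{t\le T}\E\,e_t^n<\infty$ for all $n$. So the right side of \eqref{ito} is a square integrable martingale, and Doob's inequality gives $\E\Lambda_{n,T}<\infty$.

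For $s=0$ and for a.a.\ $s$ we have $e_s\le\En_s$ almost surely. For these $s$, \eqref{ito} bounds $\mathscr S^n_t-\mathscr S^n_s$ by a martingale increment. Finally, $\mathscr M^{\vphi}=\sum_k\int_0^\cdot\langle\vG_k,\vphi\rangle\dd W_k$ and $\mathscr N^{\vphi}=2\int_0^\cdot\langle\vq,\vphi\rangle\dd\mathscr M^{\vphi}$ are martingales. As $(\vr,\vq,\vV)$ is adapted, the law of this process stopped at $T$ belongs to $\C^T(y)$.
\end{proof}

\section{Main result \& proof}\label{S:main}

\begin{Theorem}[{\cite[Theorem 4.1]{BFH}}]\label{T:main}
Let $N\in\{2,3\}$, $\gamma>N/2$, and assume \eqref{G}. There is a Borel family $(\U_y)_{y\in Y}$ with the almost sure Markov property such that each $\U_y$ starts from $y$ and solves the martingale problem for \eqref{E1}--\eqref{E3}.
\end{Theorem}

We shall verify the hypotheses of Theorem \ref{T:sel} for $\C$. Equip $Y$ with the separable metric
\[
d(y,\tilde y)=\|\vr-\tilde\vr\|_\gamma+\|\vq-\tilde\vq\|_{r'}+\|\vV-\tilde\vV\|_{W^{1,2}}+|\En(y)-\En(\tilde y)| .
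\]
It is finer than the metric of $X$, and its balls are Borel sets of $X$. So both metrics define the same Borel sets of $Y$.

\subsection{Compactness}
Fix $T>0$ and a compact set $K\subset(Y,d)$. In the next two lemmas $\U$ is any element of $\C^{T'}(y)$ with $y\in K$ and $T+1\le T'\le\infty$. Constants may depend on $T$ and $K$, but not on $\U$. We abbreviate
\[
\av f=\E^\U\int_0^T\!\!\int_{\T}f\dd x\dd t,
\]
and we denote the effective viscous flux by $F=p(\vr)-\nu\Div\vu$. The bounds \eqref{elem}, \eqref{poinc} and \eqref{mom} will be used freely.

\begin{Lemma}\label{L:flux}
Let $b$ be a renormalization, $w=b(\vr)$ and $\|b\|=\sup_{z\ge0}(|b|+|b^\flat|)$. Then
\[
\big|\av{F\,(w-H_hw)}\big|\lesssim\|b\|\,h^{\kappa/2}\qquad\text{for }0<h\le1 .
\]
\end{Lemma}

\begin{proof}
For $0<s\le1$ let $\vphi=\nabla H_sw$. This field is adapted and smooth in $x$, and by \eqref{cont} it is absolutely continuous in time. Expand $\langle\vq,\vphi\rangle$ in a Fourier series and apply the product rule to each term. The martingale parts have bounded integrands, hence mean zero. The series may be summed because the coefficients of $\vphi$ and $\partial_t\vphi$ decay like a Gaussian. Since $\vphi$ is a gradient, $\int\mathbb S(\nabla\vu):\nabla\vphi\dd x=\nu\int\Div\vu\Div\vphi\dd x$. We obtain
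\begin{equation}\label{test}
\av{F\,\Delta H_sw}=\E^\U\big[\langle\vq,\vphi\rangle\big]_{t=0}^{t=T}-\av{\vq\cdot(\partial_t\vphi+\vu\cdot\nabla\vphi)} .
\end{equation}
Again by \eqref{cont},
\[
\partial_t\vphi+\vu\cdot\nabla\vphi=\int_{\R^N}\nabla^2\Gamma_s(z)\big(\vu-\vu(\cdot-z)\big)\,w(\cdot-z)\dd z+\nabla H_s\big(b^\flat(\vr)\Div\vu\big).
\]
By \eqref{heat} and \eqref{transl}, both terms have $L^r$ norm $\lesssim\|b\|s^{\kappa/2-1}\|\nabla\vu\|_2$. Also $\|\vphi\|_\infty\lesssim\|b\|s^{-1/2}$. As $\|\vq\|_{r'}\lesssim1+\En$, the right side of \eqref{test} is $O(\|b\|s^{\kappa/2-1})$. Integrate over $s\in(\varepsilon,h)$, using $\Delta H_s=\partial_sH_s$, and let $\varepsilon\to0$ by dominated convergence.
\end{proof}

\begin{Lemma}\label{L:dens}
Uniformly in $\U$,
\[
\lim_{L\to\infty}\av{\vr^\gamma\one_{\vr>L}}=0,\qquad\lim_{s\to0}\av{|\vr-H_s\vr|}=0 .
\]
\end{Lemma}

\begin{proof}
\emph{Concentrations.} Take $w=\chi(\vr/L)$, for which $\|b\|\le4$. We have $\one_{\vr>L}\le w\le\min(2,\vr/L)$, so $\|w\|_1+\|w\|_2^2\lesssim L^{-1}$. By Lemma \ref{L:flux} and \eqref{heat},
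\begin{align*}
\av{p\one_{\vr>L}}\le\av{pw}&=\av{F(w-H_hw)}+\av{pH_hw}+\nu\av{(w-H_hw)\Div\vu}\\
&\lesssim h^{\kappa/2}+h^{-N/2}L^{-1}+L^{-1/2}.
\end{align*}
Choosing first $h$ and then $L$ proves the first claim.

\emph{Oscillations.} Now take $w=b_L(\vr)$ and $g=b_L^\flat(\vr)$. For $0<h\le\frac12$ write $f_h=H_hf$, and define
\[
\delta(t,x)=\int_{\R^N}\Gamma_{2h}(z)\,|w(t,x)-w(t,x-z)|\dd z,\qquad O=\av{\delta^{\gamma+1}}^{\frac1{\gamma+1}} .
\]
The functions $p$ and $b_L$ are nondecreasing, and $|p(z)-p(z')|\ge a|z-z'|^\gamma\ge a|b_L(z)-b_L(z')|^\gamma$. Symmetrization and Jensen's inequality therefore give
\begin{equation}\label{mono}
\av{p\,(w-w_{2h})}=\frac12\av{\textstyle\int\Gamma_{2h}(z)\big(p-p(\cdot-z)\big)\big(w-w(\cdot-z)\big)\dd z}\ge\frac a2\,O^{\gamma+1}.
\end{equation}

To bound the left side, consider $\Phi=\int_{\T}(w\log w-w_h\log w_h)\dd x$, which is nonnegative by Jensen's inequality. Put $\mathbf R=(w\vu)_h-w_h\vu_h$. Equation \eqref{cont}, applied to $b_L\log b_L$ and to $b_L$, yields
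\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_{\T}w\log w\dd x&=\int_{\T}\big[-w+(1+\log w)g\big]\Div\vu\dd x,\\
\frac{\mathrm d}{\mathrm dt}\int_{\T}w_h\log w_h\dd x&=\int_{\T}\big[-w_{2h}+(1+H_h\log w_h)g\big]\Div\vu\dd x+\int_{\T}\nabla\log w_h\cdot\mathbf R\dd x .
\end{align*}
In the second line we used $\int\nabla w_h\cdot\vu_h\dd x=-\int w_{2h}\Div\vu\dd x$. Subtracting and using $\Phi(T)\ge0$, we get
\begin{equation}\label{ent}
\av{(w-w_{2h})\Div\vu}\le\Phi(0)+\av{g\,(\log w-H_h\log w_h)\Div\vu}-\av{\nabla\log w_h\cdot\mathbf R}.
\end{equation}
We estimate the three terms on the right.

First, $\Phi(0)\le c(L)\|w(0)-H_hw(0)\|_1$. This tends to zero with $h$, uniformly over the compact set $K$.

Second, if $\alpha\in[L,3L]$ and $\beta\in[L^{-1},3L]$, then
\[
L\,|\log\alpha-\log\beta|\lesssim|\alpha-\beta|\log L .
\]
For $\beta\ge L/2$ this is the mean value theorem, and otherwise $|\alpha-\beta|\ge L/2$. At points where $\vr>L$ we have $w\ge L$, and hence
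\[
L\,|\log w-H_h\log w_h|\lesssim\log L\int_{\R^N}\Gamma_h(z)\,|w-w_h(\cdot-z)|\dd z\le\delta\log L .
\]
Together with \eqref{bL}, this gives $|g(\log w-H_h\log w_h)|\lesssim(L^{-1}+\delta\one_{\vr>L})\log L$ everywhere. Let $\vartheta=\frac12-\frac1{\gamma+1}>0$. Since $\av{\one_{\vr>L}}\lesssim L^{-1}$, H\"older's inequality with exponents $2$, $\gamma+1$ and $1/\vartheta$ bounds the second term by $cL^{-\vartheta}(1+O)\log L$.

Third, $\mathbf R=\int\Gamma_h(z)\,w(\cdot-z)\big(\vu(\cdot-z)-\vu_h\big)\dd z$, so $\|\mathbf R\|_2\lesssim L\sqrt h\,\|\nabla\vu\|_2$ by \eqref{transl}. As $w_h\ge L^{-1}$, the third term is at most $cL^2\av{h|\nabla w_h|^2}^{1/2}$.

Now insert $p=F+\nu\Div\vu$ in \eqref{mono}, and use Lemma \ref{L:flux} and \eqref{ent}. The result is
\begin{equation}\label{key}
O^{\gamma+1}\lesssim\frac{\log L}{L^{\vartheta}}\,(1+O)+Lh^{\kappa/2}+\Phi(0)+L^2\av{h|\nabla w_h|^2}^{1/2}.
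\end{equation}
The energy identity for the heat equation gives
\[
\int_0^\infty\av{h|\nabla w_h|^2}\frac{\mathrm dh}h\le\frac12\av{w^2}\lesssim L^2 .
\]
So for each $h_0\le\frac12$ there is an $h\in[h_0^2,h_0]$, depending on $\U$, with $\av{h|\nabla w_h|^2}\lesssim L^2/|\log h_0|$.

Let $\varepsilon>0$. Choose $L$ large and then $h_0$ small, both independently of $\U$. Then $\av{|\vr-w|}\le\varepsilon$ by \eqref{bL}, and \eqref{key} forces $O\le\varepsilon$ at the scale $h$ just found. Since $|w-w_{2h}|\le\delta$, it follows that $\av{|\vr-\vr_{2h}|}\lesssim\varepsilon$. Finally,
\[
\|\vr-H_s\vr\|_1\le2\|\vr-\vr_{2h}\|_1+s\|\Delta\vr_{2h}\|_1 ,
\]
so $\av{|\vr-H_s\vr|}\lesssim\varepsilon+sh_0^{-2}$. This proves the second claim.
\end{proof}

\begin{Proposition}\label{P:comp}
Let $y_j\to y$ in $(Y,d)$ and $\U_j\in\C^{T_j}(y_j)$, where $T_j\le\infty$ and $T_j\to\infty$. Then a subsequence of $(\U_j)$ converges weakly to an element of $\C(y)$.
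\end{Proposition}

\begin{proof}
We pass to subsequences without relabelling. For each $T\in\N$ we disregard the finitely many $j$ with $T_j<T+1$.

\emph{Tightness.} By \eqref{poinc} and \eqref{mom}, the variable $M_T=\sup_{t\le T}\En_t+\|\vu\|_{L^2(0,T;W^{1,2})}$ has bounded expectation. On $\{M_T\le R\}$ the path stays, up to time $T$, in a fixed compact subset of $X$. On the same event each of its Fourier coefficients is $\frac12$-H\"older with a uniform constant, after subtracting $\mathscr M^{\vphi}$ in the case of $\vq$. The Burkholder--Davis--Gundy inequality gives $\E^{\U_j}|\mathscr M^{\vphi}_t-\mathscr M^{\vphi}_s|^4\le c(\vphi,T)|t-s|^2$. By Kolmogorov's criterion and the Arzel\`a--Ascoli theorem, the laws of $(\xi,(M_T)_{T\in\N})$ are tight on the Polish space $\Omega\times\R^{\N}$.

Skorokhod's theorem now provides, on one probability space, paths $\xi^j=(\vr_j,\vq_j,\vV_j)$ with laws $\U_j$ such that almost surely
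\[
\xi^j\to\xi^\infty=(\vr,\vq,\vV)\ \text{ in }\Omega,\qquad\sup_jM_T(\xi^j)<\infty\ \text{ for every }T .
\]

\emph{Strong convergence.} For fixed $s>0$ we have $H_s\vr_j\to H_s\vr$ pointwise and boundedly. By Lemma \ref{L:dens}, $\vr_j\to\vr$ first in $L^1$ and then in $L^\gamma$, with respect to chance, time and space. Along a subsequence, $\vr_j\to\vr$ in $L^\gamma((0,T)\times\T)$ for all $T$, almost surely.

We now argue pathwise. The bound on $M_T$ gives $\vu_j\rightharpoonup\vu=\partial_t\vV$ in $L^2(0,T;W^{1,2})$. It also gives $\vq_j\to\vq$ in $C([0,T];W^{-1,2})$, because $L^{r'}\subset W^{-1,2}$ is compact. Hence $\vq=\vr\vu$, and
\[
\int_0^T\|\sqrt{\vr_j}\,\vu_j\|_2^2\dd t=\int_0^T\langle\vq_j,\vu_j\rangle\dd t\longrightarrow\int_0^T\langle\vq,\vu\rangle\dd t=\int_0^T\|\sqrt\vr\,\vu\|_2^2\dd t .
\]
The weak convergence $\sqrt{\vr_j}\,\vu_j\rightharpoonup\sqrt\vr\,\vu$ in $L^2((0,T)\times\T)$ is therefore strong. By \eqref{G} and Vitali's theorem, $(\vG_k(\vr_j,\vq_j)/\sqrt{\vr_j})_k$ converges in $L^2((0,T)\times\T;\ell^2)$ to its counterpart for $\xi^\infty$. Thus $\En$, $B^n$, $\Sigma^{\vphi}$ and the inviscid part of $A^{\vphi}$ converge boundedly and in measure on $(0,T)$. The viscous part of $A^{\vphi}$ converges weakly in $L^2(0,T)$. Moreover, $\En(\xi^j)^{(n-1)/2}\nabla\vu_j$ converges weakly in $L^2$, so the integrals of $\En^{n-1}\D$ are lower semicontinuous along the sequence.

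\emph{The limit law.} Equations \eqref{cont} pass to the limit in the sense of distributions. By Lemma \ref{L:cont}, $\xi^\infty\in\Omega_*$ almost surely. Fatou's lemma gives $\E\Lambda_{n,T}(\xi^\infty)<\infty$.

After one more extraction, almost every $s$ has two properties: it is regular for all $\U_j$ with $T_j>s$, and $\En(\xi^j_s)\to\En(\xi^\infty_s)$ almost surely. The time $s=0$ has both properties too, by the choice of $d$. For such $s$ and all $t\ge s$ and $\theta\in\Theta$, the convergences above and the lower semicontinuity of $\En$ at time $t$ give
\[
(\theta_t-\theta_s)(\xi^\infty)\le\liminf_j\,(\theta_t-\theta_s)(\xi^j)\qquad\text{a.s.}
\]
By \eqref{elem}, the negative part of $\theta_t-\theta_s$ is at most $c(1+\sup_{[0,t]}\En)^n(1+\|\nabla\vu\|_{L^2(0,t;L^2)})$ for some $n$. By \eqref{mom}, these negative parts are bounded in $L^{3/2}$ uniformly in $j$. Fatou's lemma thus yields
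\[
\E\big[(Z\,(\theta_t-\theta_s))(\xi^\infty)\big]\le0
\]
for every bounded continuous $\B_s$-measurable $Z\ge0$. By approximation, $s$ is regular for the law of $\xi^\infty$. This law therefore belongs to $\C(y)$.
\end{proof}

\subsection{Disintegration and reconstruction}

\begin{Proposition}\label{P:good}
If $\U\in\C(y)$, then every regular time $\tau$ of $\U$ is good in the sense of Theorem \ref{T:sel}.
\end{Proposition}

\begin{proof}
Since $\sigma_\tau\Omega_*\subset\Omega_*$ and $\Lambda_{n,T}\circ\sigma_\tau\le\Lambda_{n,\tau+T}$, almost every $\U^\tau_\omega$ is carried by $\Omega_*$ and integrates all $\Lambda_{n,T}$. By Lemma \ref{L:cond}, the time $0$ and almost all later times are regular for it. Hence $\U^\tau_\omega\in\C(\omega_\tau)$ a.s.

Next let $\Q$ be a Borel selection of $\C$, and put $\U'=\U\otimes_\tau\Q$. This law is carried by $\Omega_*$, and by \eqref{mom}
\[
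\E^{\U'}\Lambda_{n,\tau+T}\le\E^\U\Lambda_{n,\tau}+c(n,T)\,\E^\U(1+\En_\tau)^n<\infty .
\]
The reverse implications in Lemma \ref{L:cond} show that $\tau$ and almost all later times are regular for $\U'$. A time $s<\tau$ that is regular for $\U$ is regular for $\U'$ as well. Indeed, the two laws agree on $\B_\tau$, and for $t>\tau$ we split $\theta_t-\theta_s$ at $\tau$. Thus $\U'\in\C(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Propositions \ref{P:ex} and \ref{P:comp}, with $y_j=y$ and $T_j=j$, show that $\C(y)$ is nonempty. Proposition \ref{P:comp} with $T_j=\infty$ shows that $\C(y)$ is compact. It also shows that the sets in hypothesis (i) of Theorem \ref{T:sel} are $d$-closed, hence Borel. Hypothesis (ii) is Proposition \ref{P:good}. So $\C$ has a Borel selection with the almost sure Markov property. By Proposition \ref{P:mom}, its members solve the martingale problem.
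\end{proof}

\end{document}
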